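\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\par\noindent{\bf #1.}\ }
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\st}[1]{\par\smallskip\noindent$\bullet$ {\em #1.}\ }

\begin{document}
\title{\bf Flux Estimates and the Regularity of $\mathbf{1/2}$-Harmonic Maps into Rough Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how smooth a target must be, on the H\"older scale, for $1/2$-harmonic maps in one dimension to be regular. For every $\alpha\in(0,1)$, all finite energy critical points into a closed $C^{1,\alpha}$ submanifold are of class $C^{1,\alpha}$. No minimality, stationarity or conformality is assumed. For $\alpha=0$ regularity breaks down: we construct a closed $C^1$ curve and critical points into it which are discontinuous at almost every point of an interval. The regularity proof uses neither commutators nor gauges. It rests on a weak type estimate for the square root of the Hopf differential.
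\end{abstract}
{\small {\bf Key words.} Harmonic maps, free boundary, regularity of solutions, Hopf differential, Kolmogorov inequality.}\par
{\small {\bf MSC 2020.} 58E20, 35R11, 35B65, 42B25, 53A10.}
\tableofcontents

\section{Introduction}

The Euler--Lagrange equations of conformally invariant Lagrangians are critical for the energy space, and the regularity of their solutions depends on cancellations in the nonlinearity. The model case is the Dirichlet energy of maps from a planar domain into a closed (compact, without boundary) submanifold $\N\subset\R^m$. When the second fundamental form of $\N$ is bounded, the Laplacian of a critical point lies in $L^1$. H\'elein \cite{Hel} and Rivi\`ere \cite{Ri2} showed how the structure of this $L^1$ term yields continuity.

The one-dimensional counterpart was introduced by Da Lio and Rivi\`ere \cite{DR1}. It is the M\"obius invariant energy
\begin{equation}\label{L}
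L(u)=\int_\R|\Delta^{1/4}u|^2dx=\frac1{2\pi}\iint\frac{|u(x)-u(t)|^2}{|x-t|^2}\,dx\,dt,\qquad u\in\dot H^{1/2}(\R,\N).
\end{equation}
We write $\Lambda=\Delta^{1/2}$ for the operator of symbol $|\xi|$. Critical points of $L$ are called $1/2$-harmonic maps, and they satisfy
\begin{equation}\label{EL}
\Lambda u\perp T_u\N .
\end{equation}
Their regularity was proved in \cite{DR1} for spheres, by means of 3-commutator estimates, and in \cite{DR2} for general targets, by means of antisymmetric potentials. Other approaches and refinements can be found in \cite{Sch,MS,MzS,KNS}. As regards the target, the best statement known to us is that of Da Lio and Pigati \cite{DP}: if $\N$ is $C^k$ with $k\ge2$, then $u\in C^{k-1,\delta}$ for all $\delta<1$.

Let us recall where the two derivatives of $\N$ are used. Set
\begin{equation}\label{Dq}
D_qu(x)=\int_\R\frac{|u(x)-u(t)|^q}{|x-t|^2}\,dt .
\end{equation}
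For a $C^2$ target, (\ref{EL}) gives $|\Lambda u|\le CD_2u\in L^1$. Moreover the tangent planes $T_u\N$ form a map of class $\dot H^{1/2}$, to which commutator estimates and gauge constructions apply. For a $C^{1,\alpha}$ target both facts are lost. One can only expect
\begin{equation}\label{super}
|\Lambda u|\le C\,D_{1+\alpha}u ,
\end{equation}
and the right-hand side may be identically $+\infty$ for a map of finite energy.

The same barrier appears in the classical theory of minimal surfaces with a free boundary, where conformality is assumed from the start. Minimizers are continuous under a mere chord-arc condition on the supporting surface (see \cite{DHT}). The theorems on non-minimizing solutions, due to Gr\"uter, Hildebrandt and Nitsche \cite{GHN}, Dziuk \cite{Dz} and Jost \cite{Jo}, ask for at least $C^2$. Yet (\ref{EL}) involves only the tangent planes of $\N$. In this paper we ask whether curvature has anything to do with regularity.

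Below $C^{1,1}$ there is in general no nearest point projection onto $\N$, so we first need a notion of critical point. We use the vanishing of the metric slope \cite{DMT} for the uniform distance.

\begin{Definition}\label{def}
Let $I\subseteq\R$ be an open interval. A map $u\in\dot H^{1/2}(\R,\N)$ is $1/2$-harmonic in $I$ if for every compact interval $J\subset I$ and every $\eps>0$ there is $t>0$ such that
$$L(w)\ge L(u)-\eps\|w-u\|_\infty$$
for all $w\in\dot H^{1/2}(\R,\N)$ with $w=u$ outside $J$ and $\|w-u\|_\infty\le t$.
\end{Definition}

This class contains the minimizers, and also the solutions of (\ref{EL}) in either of its usual meanings.

\begin{Proposition}\label{equiv}
Let $u\in\dot H^{1/2}(\R,\N)$. Each of the following conditions implies that $u$ is $1/2$-harmonic in $I$.

i) $\N$ is $C^1$, $\Lambda u\in L^1_{loc}(I)$, and (\ref{EL}) holds a.e. in $I$.

ii) $\N$ is $C^{1,1}$ and the tangential part of $\Lambda u$ vanishes in $\mathcal D'(I)$, that is, $u$ is a weak solution in the sense of \cite{DR1,DR2,DP}.
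\end{Proposition}

Let $Q(\xi)$ be the orthogonal projection onto $(T_\xi\N)^\perp$. We write $\N\in\mathcal C(\alpha,A)$ if $\N$ is a closed $C^1$ submanifold and, for all $\xi,\xi'\in\N$,
\begin{equation}\label{class}
|\xi|\le A,\qquad |Q(\xi)-Q(\xi')|\le A|\xi-\xi'|^\alpha,\qquad |Q(\xi)(\xi-\xi')|\le A|\xi-\xi'|^{1+\alpha}.
\end{equation}
Every closed $C^{1,\alpha}$ submanifold is in $\mathcal C(\alpha,A)$ for some $A$. Our first main result is the following.

\begin{Theorem}\label{main}
Let $0<\alpha<1$ and $\N\in\mathcal C(\alpha,A)$. If $u\in\dot H^{1/2}(\R,\N)$ is $1/2$-harmonic in $I$, then $u\in C^{1,\alpha}_{loc}(I)$ and (\ref{EL}) holds at every point of $I$. Moreover there are $\eps_0,C>0$, depending only on $m,\alpha,A$, such that if $[-2,2]\subset I$ then
\begin{equation}\label{epsreg}
\int_{-2}^2D_2u\,dx\le\eps_0\quad\Longrightarrow\quad\|u\|_{C^{1,\alpha}(-1/4,1/4)}\le C .
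\end{equation}
\end{Theorem}

In particular Definition \ref{def} is equivalent to the standard one whenever the latter applies, and Theorem \ref{main} contains the continuity theorems of \cite{DR1,DR2}. The exponent is optimal. Indeed, by the Kellogg--Warschawski theorem \cite{Pom}, the Riemann map onto a $C^{1,\alpha}$ Jordan domain gives a $1/2$-harmonic parametrization of the boundary with nonvanishing derivative. Even for smooth targets, (\ref{epsreg}) gives a new piece of information: its constants do not depend on the curvature.

\begin{Corollary}\label{cor}
Let $0<\alpha<1$, $\N\in\mathcal C(\alpha,A)$, and let $u\in\dot H^{1/2}(\R,\N)$ be nonconstant and $1/2$-harmonic in $\R$. Then $2\pi L(u)>\eps_0$, and the harmonic extension of $u$ is a conformal branched minimal disc meeting $\N$ orthogonally.
\end{Corollary}

Our second main result shows that $\alpha=0$ is the exact threshold, and that the failure there is drastic.

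\begin{Theorem}\label{counter}
There is a closed $C^1$ curve $\N\subset\R^2$, of class $C^\infty$ except at one point, with the following property. For every $\eps>0$ there is $u\in\dot H^{1/2}(\R,\N)$ with $L(u)<\eps$ which is $1/2$-harmonic in $(-1,1)$ and has an essential discontinuity at almost every point of $(-1,1)$.
\end{Theorem}

The singular set is thus the whole interval, as in Rivi\`ere's harmonic maps from the three-dimensional ball \cite{Ri1}. Here this happens in the conformal dimension. We do not determine the exact modulus of continuity of $Q$ which separates the two theorems, and we do not know whether the maps of Theorem \ref{counter} satisfy $\Lambda u\in L^1_{loc}$.

\medskip
Both theorems come from one mechanism, which we first describe informally. Let $U$ be the harmonic extension of $u$ and $F=\partial_xU-i\partial_yU$, so that $F\cdot F$ is the Hopf differential. A map of small energy can travel far along a thin tentacle $u(x)\approx\gamma(\delta\log\frac1{|x|})$, where $\gamma$ is a curve of unit speed. On such a tentacle $|\im\sqrt{F\cdot F}|$ looks like $\pi\delta$ times a Poisson kernel. We call its integral the {\em flux}. The orthogonality $u'\cdot\Lambda u=0$ conserves the flux along a tentacle, so a single infinite tentacle has infinite energy. But tentacles can branch. At a branching, a fraction of order $\omega^2$ of the flux can be lost, where $\omega$ is the oscillation of $Q$ at scale $\delta$. For a $C^{1,\alpha}$ target these losses are summable along an infinite tree. For a $C^1$ target they can exhaust the flux.

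The positive half of this picture is made precise by a nonlinear version of Kolmogorov's inequality, in which no target appears. Call $v\in L^\infty(\R,\R^m)$ {\em admissible} if it has compact support and $\Lambda v=f\,dx+\sigma^s$ is a finite measure, $\sigma^s$ being its singular part. The function $F$ associated with $v$ then has boundary values a.e., which we write $F=v'+if$.

\begin{Theorem}\label{kolm}
Let $1<q<2$ and $A\ge1$. There are $\eps_1,C>0$, depending only on $m,q,A$, such that the following holds. Let $v$ be admissible and $k\ge0$ measurable, with
\begin{equation}\label{hyp}
|f|\le A\,D_qv+k,\qquad |v'\cdot f|\le k|F|\qquad\mbox{a.e.},
\end{equation}
and $\|v\|_{BMO}+\|k\|_{L^1}+\|\sigma^s\|\le\eps_1$. Then for every $\lambda>0$
\begin{equation}\label{kolmest}
\big\|(|F|-4\lambda)_+\big\|_{L^{1,\infty}}\le C\|\sigma^s\|+C\int_\R k\min\Big(1,\frac{|F|}\lambda\Big)dx .
\end{equation}
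\end{Theorem}

Theorem \ref{kolm} is in turn a consequence of the next estimate, which holds for the Cauchy transform of an arbitrary measure. It plays the role that the 3-commutator estimates play in \cite{DR1}.

\begin{Theorem}\label{flux}
Let $1<q<2$, $0<p<1$ and $\lambda>0$. Let $\sigma$ be a finite $\R^m$-valued measure with singular part $\sigma^s$, and set
$$F(z)=\frac1\pi\int\frac{d\sigma(t)}{t-z},\qquad \phi=\pm\sqrt{F\cdot F+\lambda^2}.$$
Let $g\in L^1(\R)$ satisfy $g\ge|\im\phi|$ a.e. on $\R$, and put $T=\|g\|_{L^1}+\|\sigma^s\|$,
$$b=(|\phi|-\lambda)_++g,\qquad a(x+iy)=y\Big(\frac1{2y}\int_{x-y}^{x+y}b^p\,dt\Big)^{1/p}.$$
Then $\|b\|_{L^{1,\infty}}\le CT$, and there is $H\ge0$ with $\|H\|_{L^1}\le CT^q$ such that
\begin{equation}\label{fluxest}
\int_0^\infty a(x+iy)^q\,\frac{dy}{y^2}\le CT^{q-1}\big(|\phi(x)|+\lambda\big)+H(x)\qquad\mbox{for a.e. }x .
\end{equation}
The constant $C$ depends only on $p$ and $q$.
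\end{Theorem}

It is easy to bound the left-hand side of (\ref{fluxest}) by a maximal function of $b$, but this is only in weak $L^1$. The point is that the maximal function can be replaced by the pointwise value $|\phi(x)|$, at the price of an integrable error which is superlinear in the flux.

Some of the tools have classical sources. The Hopf differential was used by Gr\"uter \cite{Gr} to reduce stationary harmonic maps with a free boundary to minimal surfaces. In the nonlocal setting stationarity amounts to conformality (see \cite{Gai}), which for us is a conclusion. Lemma \ref{davis} adapts to two-valued functions the potential theoretic proof of Kolmogorov's inequality, in the spirit of Davis \cite{Dav}. The case of zero flux is akin to the theorem of Neuwirth and Newman \cite{NN}. The formula for the normal part of $\Lambda u$ in Lemma \ref{struct} is well known for smooth targets, see \cite{MS,MzS}.

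\medskip
Here is the plan of the remaining sections.
\begin{itemize}
\item[-] Section \ref{s2} fixes the notation and lists the standard facts we use.
\item[-] Sections \ref{s3} and \ref{s4} contain the proofs of Theorems \ref{flux} and \ref{kolm}.
\item[-] Section \ref{s5} contains the proofs of Proposition \ref{equiv}, Theorem \ref{main} and Corollary \ref{cor}.
\item[-] Section \ref{s6}, which is independent of Sections \ref{s3}--\ref{s5}, contains the proof of Theorem \ref{counter}.
\end{itemize}

\section{Notations and Definitions}\label{s2}

Points of the upper half-plane $\HH$ are written $z=x+iy$, and $I_z=(x-y,x+y)$. The Poisson kernel is $P_z(t)=y/(\pi|z-t|^2)$. We write $P_z[\nu]$ for the Poisson integral of a function or measure, and $P_z(E)$ for the harmonic measure of a set. Note that $P_z\ge1/(2\pi y)$ on $I_z$. The product $F\cdot F$ in $\C^m$ is bilinear and $|F|$ is the Hermitian norm. Square roots are defined up to sign, and we only use expressions which do not depend on the sign. The total mass of a measure is $\|\sigma\|$.

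Let $\langle\cdot,\cdot\rangle$ be the bilinear form associated with (\ref{L}). Suppose that $u\in H^{1/2}_{loc}$ has at most logarithmic growth and $\Lambda u\in L^1_{loc}(I)$. Then, by mollification,
\begin{equation}\label{pair}
\langle u,\psi\rangle=\int\Lambda u\cdot\psi\,dx\quad\mbox{for all }\psi\in H^{1/2}\cap L^\infty\mbox{ with compact support in }I .
\end{equation}
Where $u$ is smooth, $\Lambda u(x)=\frac1\pi\,\mathrm{p.v.}\int\frac{u(x)-u(t)}{|x-t|^2}dt$. The distribution $\Lambda(-\log|x|)$ is $\pi$ times the Dirac mass at $0$. With $v_{I_z}$ the mean of $v$ on $I_z$, we set
$$\Omega_v(z)=\Big(\frac1{2y}\int_{I_z}|v-v_{I_z}|^2\Big)^{1/2},\qquad\|v\|_{BMO}=\sup_z\Omega_v(z)\le CL(v)^{1/2}.$$

For bounded $v$ with harmonic extension $V$ we put
\begin{equation}\label{Fv}
F_v(z)=\partial_xV-i\partial_yV=\frac1{\pi i}\int\frac{v(t)}{(t-z)^2}\,dt .
\end{equation}
If $v$ is admissible, $F_v$ is the Cauchy transform of $\sigma=\Lambda v$, since both have imaginary part $P_z[\sigma]$ and vanish at $i\infty$. By the theorems of Kolmogorov and Smirnov (see \cite{Gar}), the Cauchy transform $F$ of a finite measure has nontangential boundary values in $L^{1,\infty}$, and $|F(z)|^p\le P_z[|F|^p]$ for $0<p<1$.

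Finally $M$ is the Hardy--Littlewood maximal operator and $\mathcal Mf=(M|f|^{3/4})^{4/3}$. The operator $\mathcal M$ is bounded on $L^{1,\infty}$. By the Fefferman--Stein inequality \cite{FS}, for each $\gamma\in(0,1)$ it is also bounded on $L^{7/8}(|z-t|^{-\gamma}dt)$, uniformly in $z\in\HH$. We will often use that, for $q>1$,
\begin{equation}\label{elem}
\int_0^\infty\min(\eps,\lambda y)^q\,\frac{dy}{y^2}=C_q\,\eps^{q-1}\lambda .
\end{equation}

\section{Flux Estimates: Proof of Theorem \ref{flux}}\label{s3}

We start with a weak type inequality for square roots.

\begin{Lemma}\label{davis}
Let $G:\HH\to\C^\ell$ be holomorphic with $\im G(z)=P_z[\nu]+cy$, where $c\in\R^\ell$ and $\int(1+t^2)^{-1}d|\nu|<\infty$. Let $\psi=\pm\sqrt{G\cdot G}$ and
$$\E(z)=P_z\big[\,|\im\psi|\,dt+|\nu^s|\,\big]+|c|y .$$
Then $|\im\psi(z)|\le\E(z)$ and, with an absolute constant $C$,
\begin{equation}\label{weak}
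P_z\big(\{t:\ \big||\psi(t)|-|\psi(z)|\big|>r\}\big)\le C\,\E(z)/r\qquad\mbox{for all }r>0 .
\end{equation}
\end{Lemma}

\pf{Proof} Since $2(\im\psi)^2=|G\cdot G|-\re(G\cdot G)\le2|\im G|^2$, we have
\begin{equation}\label{imim}
|\im\psi|\le|\im G|\le h,\qquad h(z):=P_z[|\nu|]+|c|y .
\end{equation}
Let $S$ be an even continuous subharmonic function on $\C$, bounded from below, with $S(\xi+i\eta)\le|\eta|$. Then $S(\sqrt{\,\cdot\,})$ is well defined and subharmonic, the origin being removable. So $S(\psi)-h$ is a nonpositive subharmonic function on $\HH$. Map $\HH$ to the disc with $z\mapsto0$ and apply Fatou's lemma on concentric circles. As the boundary value of $h$ is $|d\nu/dt|$, we get
\begin{equation}\label{sub}
S(\psi(z))\le P_z[S(\psi)]+P_z[|\nu^s|]+|c|y .
\end{equation}
The choice $S=|\eta|$ gives the first assertion.

Let $\xi_0=|\re\psi(z)|$. Fix an even $\zeta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\zeta\le1$ and $\zeta(0)=1$, and let $W$ be the harmonic extension of the even function
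$$W_0(\xi)=\Big(1-\zeta\Big(\frac{\xi-\xi_0}r\Big)\Big)\Big(1-\zeta\Big(\frac{\xi+\xi_0}r\Big)\Big).$$
We have $|\partial_\eta W|\le\|\Lambda W_0\|_\infty\le C(r^{-1}+r\|W_0''\|_\infty)\le(c_0r)^{-1}$ with an absolute $c_0>0$. The function
$$S(\xi+i\eta)=|\eta|-c_0r\,W(\xi+i|\eta|)$$
is harmonic off the real axis and nondecreasing in $|\eta|$, hence subharmonic. It satisfies $S(\psi(z))\ge S(\xi_0)=0$ and $S\le2|\eta|-c_0rW_0(\xi)$. Thus (\ref{sub}) yields $c_0rP_z[W_0(\re\psi)]\le2\E(z)$, and so
$$P_z\big(\{\,\big||\re\psi|-\xi_0\big|\ge r/2\}\big)\le C\E(z)/r .$$
In addition $P_z(\{|\im\psi|\ge r/4\})\le4\E(z)/r$. We may assume $r>4\E(z)$, in which case $|\im\psi(z)|<r/4$. These three facts give (\ref{weak}).\fin

\pf{Proof of Theorem \ref{flux}} We may assume $T>0$. Let $\mu=g\,dt+|\sigma^s|$ and
$$B(z)=\int\frac y{|z-t|}\,d\mu(t)\le T .$$
Lemma \ref{davis} applies to $G=(F,\lambda)$, with $\psi=\phi$ and $\E(z)\le P_z[\mu]\le B(z)/y$. For every $s\in\R$ it also applies to $G=(z-s)(F,\lambda)$, because $\im((z-s)F)=P_z[(t-s)\sigma]$. In this case
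$$\psi=\psi_s:=(z-s)\phi,\qquad\E(z)\le\E_s(z):=P_z\big[|t-s|\,\mu\big]+\lambda y .$$
The purpose of the factor $z-s$ is to remove a tentacle located at $s$.

\st{Estimate of $a$ by $B$} Taking $s=x$ we find
$$y|\re\phi(z)|=|\im\psi_x(z)|\le B(z)+\lambda y .$$
Also $y|\im\phi(z)|\le B(z)$. Hence $|\phi(z)|\le\lambda+2B(z)/y$, and
$$b(t)\le\big||\phi(t)|-|\phi(z)|\big|+2B(z)/y+g(t).$$
By (\ref{weak}), $|\{t\in I_z:b(t)>r\}|\le CB(z)/r$ for all $r>0$. Therefore
\begin{equation}\label{aB}
\|b\|_{L^{1,\infty}}\le CT,\qquad a(z)\le CB(z)\le CT .
\end{equation}

\st{A finer estimate of $a$} Fix $0<\theta<\min(1,\frac1p-1)$ and set
$$e_s(z)=\lambda y+\int\Big(\frac{y\,|t-s|}{|z-s||z-t|}\Big)^\theta\frac y{|z-t|}\,d\mu(t).$$
The bracket is the sine of the angle at $z$ of the triangle $s,z,t$, so it is at most $1$. Consequently
\begin{equation}\label{Ee}
y\,\E_s(z)\le|z-s|\,e_s(z).
\end{equation}
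We claim that
\begin{equation}\label{ae}
a(z)\le C\big(y|\phi(z)|+e_s(z)\big)\qquad\mbox{for all }z\in\HH,\ s\in\R .
\end{equation}
Since $|t-s|\,b\le|\psi_s|+|t-s|\,g$ and $p<1$, (\ref{weak}) gives
\begin{equation}\label{loc}
\Big(\frac1{2y}\int_{I_z}|t-s|^pb^p\,dt\Big)^{1/p}\le C\big(|\psi_s(z)|+\E_s(z)\big).
\end{equation}
If $|x-s|\ge2y$, then $|t-s|\ge|z-s|/3$ on $I_z$, and (\ref{ae}) follows from (\ref{loc}) and (\ref{Ee}).

If $|x-s|<2y$, let $z_j=s+iy_j$ with $y_j=2^{2-j}y$, $j\ge0$, so that $I_z\subset I_{z_0}$. Treating $|t-s|\le y$ and $|t-s|>y$ separately, we see that
$$\E_s(z_j)\le4\lambda y+\int\min\Big(\frac{|t-s|}{y_j},\frac{y_j}{|t-s|}\Big)d\mu(t)\le C2^{j\theta}e_s(z).$$
Consecutive points of the sequence $z,z_0,z_1,\dots$ have comparable harmonic measures and comparable values of $\E_s$. Apply (\ref{weak}) at two consecutive points with $r$ a large multiple of $\E_s$. The two exceptional sets do not cover $\R$, so the two values of $|\psi_s|$ differ by at most $2r$. Summing, we get $|\psi_s(z_j)|\le3y|\phi(z)|+C2^{j\theta}e_s(z)$. Now (\ref{loc}) at $z_j$ gives
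$$\int_{I_{z_j}\setminus I_{z_{j+1}}}b^p\,dt\le Cy_j^{1-p}\,2^{j\theta p}\big(y|\phi(z)|+e_s(z)\big)^p .$$
The sum over $j$ converges because $\theta p<1-p$. This proves (\ref{ae}).

\st{Definition of $H$} For a large constant $K=K(p)$ let
$$E_z=\{t\in I_z:\ Ky(|\phi(t)|+\lambda)<a(z)\}.$$
By (\ref{aB}), $E_z$ is empty unless $B(z)>\lambda y$. We claim that
\begin{equation}\label{Ez}
a(z)|E_z|\le Cy\,e_s(z)\qquad\mbox{for all }s\in\R .
\end{equation}
If $y|\phi(z)|\le e_s(z)$, this is immediate from (\ref{ae}). Otherwise $a(z)\le Cy|\phi(z)|$. For $t\in E_z$ we then have $|\phi(t)|\le CK^{-1}|\phi(z)|$ and $|t-s|\le3|z-s|$, so that $|\psi_s(t)|<\frac12|\psi_s(z)|$ if $K$ is large. By (\ref{weak}) and (\ref{Ee}),
$$|E_z|\le Cy\,\E_s(z)/|\psi_s(z)|\le Ce_s(z)/|\phi(z)| ,$$
and (\ref{Ez}) follows again.

We have $a(t+iy/2)\le Ca(x+iy)$ when $|x-t|<y/2$. Hence
\begin{align*}
\int_0^\infty a(t+iy)^q\frac{dy}{y^2}&\le C\iint_{\{z:\,t\in I_z\}}a(z)^q\,\frac{dx\,dy}{y^3}\\
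&\le C\int_0^\infty\min\big(T,y(|\phi(t)|+\lambda)\big)^q\frac{dy}{y^2}+C\iint_{\{z:\,t\in E_z\}}a(z)^q\,\frac{dx\,dy}{y^3}.
\end{align*}
Call the last term $H(t)$. By (\ref{elem}) we obtain (\ref{fluxest}). By (\ref{aB}) and (\ref{Ez}),
$$\int H\,dt\le C\iint_{\{B>\lambda y\}}B^{q-1}\,\inf_se_s\,\frac{dx\,dy}{y^2}.$$
We bound the infimum by the average with respect to the probability measure $\frac{y\,d\mu(s)}{|z-s|B(z)}$. This gives $\int H\le C(X_1+X_2)$, where
\begin{align*}
X_1&=\iint_{\{B>\lambda y\}}\lambda B^{q-1}\frac{dx\,dy}y,\\
X_2&=\iint\bigg(\iint_\HH\frac{B(z)^{q-2}\,y^\theta|t-s|^\theta}{|z-s|^{1+\theta}|z-t|^{1+\theta}}\,dx\,dy\bigg)d\mu(s)\,d\mu(t).
\end{align*}

\st{Estimate of $X_1$} Fix $r\in(1,q)$. Young's inequality gives $\int(B/y)^rdx\le CT^ry^{1-r}$. On $\{B>\lambda y\}$ we have $y<T/\lambda$ and $\lambda(B/y)^{q-1}\le\lambda^{q-r}(B/y)^r$. Thus
$$X_1\le C\lambda^{q-r}T^r\int_0^{T/\lambda}y^{q-r-1}dy\le CT^q .$$

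\st{Estimate of $X_2$} The diagonal does not contribute. For $s<t$ we have
$$B(z)\ge\frac{y\,\mu([s,t])}{\max(|z-s|,|z-t|)} .$$
Since $q<2$, the inner integral in $X_2$ is at most $\mu([s,t])^{q-2}$ times
$$\iint_\HH\frac{y^{\theta+q-2}\,|t-s|^\theta\max(|z-s|,|z-t|)^{2-q}}{|z-s|^{1+\theta}|z-t|^{1+\theta}}\,dx\,dy .$$
By scaling, this integral does not depend on $s$ and $t$. It is finite, because $\theta+q-2>-1$ and the integrand has degree $q-3>-2$ at $s$ and $t$ and degree $-2-\theta$ at infinity. Finally $\mu(\{t>s:\mu([s,t])\le r\})\le r$ for all $r>0$, whence
$$X_2\le C\iint_{s<t}\mu([s,t])^{q-2}\,d\mu(t)\,d\mu(s)\le CT\int_0^Tr^{q-2}dr\le CT^q .$$
This completes the proof.\fin

\section{A Nonlinear Kolmogorov Inequality: Proof of Theorem \ref{kolm}}\label{s4}

\begin{Lemma}\label{osc}
Let $v$ be admissible, $F=F_v$ and $1<q<2$. Then for all $z\in\HH$ and a.e. $x\in\R$,
\begin{align}
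\Omega_v(z)&\le Cy\,P_z\big[|F|^{3/4}\big]^{4/3},\label{o1}\\
D_qv(x)&\le C\int_0^\infty\Omega_v(x+iy)^q\frac{dy}{y^2}\le C\|v\|_{BMO}^{q-1}\,\mathcal MF(x).\label{o2}
\end{align}
\end{Lemma}

\pf{Proof} Let $h(z)=P_z[|F|^{3/4}]$. For (\ref{o1}) we may assume $z=i$ and $h(i)=1$. If $|x|\le1$ and $0<y\le1$, Harnack's inequality gives $h(x+iy)\le C/y$, and $\int_{-1}^1h(x+iy)\,dx\le Ch(i+iy)\le C$. Since $|F|^2\le h^{8/3}$, it follows that
$$\|F(\cdot+iy)\|_{L^2(-1,1)}\le Cy^{-5/6}.$$
Integrating in $y$ we get $\|v-V(\cdot+i)\|_{L^2(-1,1)}\le C$. The oscillation of $V(\cdot+i)$ on $(-1,1)$ is also bounded. This proves (\ref{o1}).

Let $x$ be a Lebesgue point and $n(y)=(\frac1{2y}\int_{x-y}^{x+y}|v-v(x)|^q)^{1/q}$. By Fubini's theorem $D_qv(x)=4\int_0^\infty n^q\,dy/y^2$. By telescoping, $n(y)\le C\sum_{j\ge0}\Omega_v(x+i2^{-j}y)$. The norm of the $j$-th term in $L^q(dy/y^2)$ is $2^{-j/q}$ times that of the term $j=0$, which gives the first inequality in (\ref{o2}). The second follows from $\Omega_v(x+iy)\le\min(\|v\|_{BMO},Cy\mathcal MF(x))$ and (\ref{elem}).\fin

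\pf{Proof of Theorem \ref{kolm}} Replacing $k$ by $\min(k,|F|)$ preserves (\ref{hyp}), so we assume $k\le|F|$. Put $k_\lambda=k\min(1,|F|/\lambda)$, so that $(k-\lambda)_+\le k_\lambda$. We apply Theorem \ref{flux} with
$$p=7/8,\qquad g=|\im\phi|+(k-\lambda)_+ ,$$
and we write $T_\lambda$ for $T$. By (\ref{imim}), $g\le|f|+k$. Dominated convergence shows that $T_\lambda$ is continuous in $\lambda$ and tends to $\|\sigma^s\|$ as $\lambda\to\infty$. The constants below do not depend on $\eps_1$, provided it is small.

\st{Estimate of $F$ by $b$} On $\R$ we have $|F|^2=\re(F\cdot F)+2|f|^2\le|\phi|^2+2|f|^2$. By (\ref{hyp}) and (\ref{o2}),
$$|F|\le|\phi|+2|f|\le3\lambda+2b+C\eps_1^{q-1}\mathcal MF .$$
Let $F_1=(|F|-4\lambda)_+$. Since $\mathcal MF\le C(\lambda+\mathcal MF_1)$, for small $\eps_1$ we get
$$F_1\le2b+C\eps_1^{q-1}\mathcal MF_1 .$$
Fix $\gamma\in(0,1)$ with $1-\gamma<p(1-1/q)$. The function $F_1$ lies in $L^{1,\infty}$ and vanishes outside a set of finite measure, so it also lies in $L^p(|z-t|^{-\gamma}dt)$. In both spaces the last term can be absorbed, and we obtain
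\begin{equation}\label{F1}
\|F_1\|_{L^{1,\infty}}\le CT_\lambda,\qquad\int\frac{F_1^p\,dt}{|z-t|^\gamma}\le C\int\frac{b^p\,dt}{|z-t|^\gamma}.
\end{equation}

\st{Estimate of $D_qv$} Let $\tilde a(z)=yP_z[F_1^p]^{1/p}$. Since $P_z(t)\le y^{\gamma-1}|z-t|^{-\gamma}$, (\ref{F1}) gives
$$\tilde a(x+iy)^p\le C\sum_{j\ge0}2^{j(1-\gamma-p)}a(x+i2^jy)^p .$$
The dilation $y\mapsto2^jy$ multiplies norms in $L^{q/p}(dy/y^2)$ by $2^{jp/q}$. By the choice of $\gamma$ we conclude that $\int\tilde a^q\,dy/y^2\le C\int a^q\,dy/y^2$ on every vertical line. By (\ref{o1}) and Jensen's inequality, $\Omega_v\le\min(\eps_1,C\lambda y)+C\tilde a$. Combining (\ref{o2}), (\ref{elem}), (\ref{fluxest}) and $|\phi|\le|F|+\lambda$, we arrive at
\begin{equation}\label{Dqv}
D_qv\le C(\eps_1+T_\lambda)^{q-1}(|F|+\lambda)+CH,\qquad\int H\le CT_\lambda^q .
\end{equation}

\st{Estimate of the flux} Suppose that $T_\lambda\le\delta$, where $\delta$ and $\eps_1$ are so small that (\ref{hyp}) and (\ref{Dqv}) give
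$$|f|\le\tfrac18(|F|+\lambda)+CH+k .$$
Where $|f|\ge\frac14(|F|+\lambda)$, we have $|F|\ge\lambda/4$, and so
$$|\im\phi|\le|f|\le CH+2k\le CH+8k_\lambda .$$
Where $|f|<\frac14(|F|+\lambda)$, we have
$$(\re\phi)^2\ge\re(\phi^2)=|F|^2-2|f|^2+\lambda^2\ge\tfrac14(|F|+\lambda)^2 .$$
Since $\re\phi\,\im\phi=v'\cdot f$, the second condition in (\ref{hyp}) gives $|\im\phi|\le2k_\lambda$ there. Integrating over $\R$,
$$T_\lambda\le C_1T_\lambda^q+C_1\big(\|\sigma^s\|+\|k_\lambda\|_{L^1}\big).$$
Choose $\delta$ with $C_1\delta^{q-1}\le1/2$, and then $\eps_1<\delta/2$ with $2C_1\eps_1\le\delta/2$. We have proved that
$$T_\lambda\le\delta\quad\Longrightarrow\quad T_\lambda\le2C_1\big(\|\sigma^s\|+\|k_\lambda\|_{L^1}\big)\le\delta/2 .$$
The premise holds for large $\lambda$, and hence by continuity for all $\lambda>0$. Now (\ref{kolmest}) follows from (\ref{F1}).\fin

\section{Regularity of $\mathbf{1/2}$-Harmonic Maps into $C^{1,\alpha}$ Manifolds}\label{s5}

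In this section $q=1+\alpha$ and $U$ is the harmonic extension of $u$. We begin with the structure equations, which hold for all maps into $\N$.

\begin{Lemma}\label{struct}
Let $0<\alpha\le1$, $\N\in\mathcal C(\alpha,A)$ and $u\in\dot H^{1/2}(\R,\N)$. At every $x$ with $u(x)\in\N$ and $D_qu(x)<\infty$, the normal vector
$$n_u(x)=\frac1\pi\int\frac{Q(u(x))\,(u(x)-u(t))}{|x-t|^2}\,dt$$
satisfies $|n_u(x)|\le AD_qu(x)$, and $Q(u(x))F_u(x+iy)\to i\,n_u(x)$ as $y\to0$. If $\alpha=1$, this applies to a.e. $x$, we have $n_u\in L^1$, and
\begin{equation}\label{normal}
\langle u,Q(u)\varphi\rangle=\int n_u\cdot\varphi\,dx\qquad\mbox{for all }\varphi\in C_c^\infty(\R,\R^m).
\end{equation}
\end{Lemma}

\pf{Proof} The bound follows from (\ref{class}). In (\ref{Fv}) we may replace $u(t)$ by $u(t)-u(x)$, and the limit follows by dominated convergence. Let $\alpha=1$ and $\psi=Q(u)\varphi$. Then $(u(x)-u(t))\cdot\psi(x)/|x-t|^2$ is integrable on $\R^2$, and symmetrizing in $x,t$ gives (\ref{normal}).\fin

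\pf{Proof of Proposition \ref{equiv}} In case i), $|Q(\xi)(\xi'-\xi)|=o(|\xi'-\xi|)$ uniformly on $\N$. So for $w$ as in Definition \ref{def}, (\ref{pair}) gives
$$L(w)-L(u)\ge2\langle u,w-u\rangle=2\int_J\Lambda u\cdot Q(u)(w-u)\,dx\ge-o(\|w-u\|_\infty).$$
In case ii), $\langle u,\varphi-Q(u)\varphi\rangle=0$ for all $\varphi\in C^\infty_c(I,\R^m)$. By (\ref{normal}), $\Lambda u=n_u$ in $I$, and we are in case i).\fin

For a rough target we have no equation at our disposal yet. The next lemma provides an approximate one on a nearby smooth target.

\begin{Lemma}\label{approx}
Let $0<\alpha<1$, $\N\in\mathcal C(\alpha,A)$, and let $u$ be $1/2$-harmonic in $I\supset[-2,2]$. There are $A'=A'(m,\alpha,A)$, smooth manifolds $\N_j\in\mathcal C(\alpha,A')$, maps $u_j\in\dot H^{1/2}(\R,\N_j)$ and measures $\tau_j$ such that
$$\Lambda u_j=n_{u_j}+\tau_j\ \mbox{ in }(-2,2),\qquad\|u_j-u\|_\infty+L(u_j-u)+\|\tau_j\|\to0 .$$
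\end{Lemma}

\pf{Proof} We use the standard smoothing of submanifolds. There are diffeomorphisms $\Theta$ of $\R^m$, arbitrarily $C^1$-close to the identity and with $D\Theta$ bounded in $C^{0,\alpha}$ in terms of $m,\alpha,A$, such that $\Theta(\N)$ is smooth. To construct them, cover $\N$ by a controlled number of graph charts of controlled size. In a chart where $\N=\{\eta'=g(\eta)\}$, apply
$$(\eta,\eta')\mapsto\big(\eta,\ \eta'+\zeta(\eta,\eta')(\tilde g-g)(\eta)\big),$$
with $\zeta$ a cutoff and $\tilde g$ a mollification of $g$. This makes the manifold smooth where $\zeta\equiv1$ and keeps it smooth where it already was. Treat the charts one after the other. The resulting manifolds $\Theta(\N)$ lie in a fixed class $\mathcal C(\alpha,A')$.

Given $\eps>0$, take $t\le\eps$ from Definition \ref{def} with $J=[-2,2]$. Let $X$ be the set of measurable $w:\R\to\N$ with $w=u$ outside $J$ and $\|w-u\|_\infty\le t$. It is complete for the uniform distance, and $L\ge L(u)-\eps t$ on $X$. If $\|\Theta-\mathrm{id}\|_{C^1}\le\eta$, then
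$$(1-\eta)^2L(w)\le L(\Theta\circ w)\le(1+\eta)^2L(w).$$
For $\eta\le\eps$ small enough we thus have $L(\Theta\circ u)\le\inf_XL(\Theta\circ w)+2\eps t$. The functional $L(\Theta\circ w)$ is lower semicontinuous on $X$ by Fatou's lemma. Ekeland's principle \cite{Ek} gives $w\in X$ with $\|w-u\|_\infty\le t/2$, $L(\Theta\circ w)\le L(\Theta\circ u)$ and
$$L(\Theta\circ w')\ge L(\Theta\circ w)-4\eps\|w'-w\|_\infty\qquad\mbox{for all }w'\in X .$$
Let $\tilde u=\Theta\circ w$, and let $\Pi$ and $\tilde Q$ be the nearest point projection and the normal projection of $\Theta(\N)$. For $\varphi\in C_c^\infty((-2,2),\R^m)$, take $w'=\Theta^{-1}\circ\Pi(\tilde u+s\varphi)$ and let $s\to0^\pm$. We get
$$|\langle\tilde u,\varphi-\tilde Q(\tilde u)\varphi\rangle|\le C\eps\|\varphi\|_\infty .$$
By (\ref{normal}), $\Lambda\tilde u-n_{\tilde u}$ is a measure of mass at most $C\eps$ in $(-2,2)$. Let $u_j$ be the map $\tilde u$ obtained for $\eps=1/j$. Then $u_j\to u$ uniformly and $\limsup L(u_j)\le L(u)$, which implies $L(u_j-u)\to0$.\fin

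Next we localize Theorem \ref{kolm}. Set $U^*(x)=\sup_{y>0}|\nabla U(x+iy)|$.

\begin{Proposition}\label{apriori}
Let $0<\alpha<1$. There are $\eps,C>0$, depending only on $m,\alpha,A$, such that the following holds. Let $\N\in\mathcal C(\alpha,A)$ be smooth, and let $u\in\dot H^{1/2}(\R,\N)$ satisfy $\Lambda u=n_u+\tau$ in $(-2,2)$, with $\|\tau\|\le\eps$ and $\int_{-2}^2D_2u\le\eps^2$. Then
\begin{equation}\label{level}
\big|\{x\in(-\tfrac12,\tfrac12):\ U^*(x)>C\lambda\}\big|\le C\big(\lambda^{-4/3}+\|\tau\|\,\lambda^{-1}\big)\qquad\mbox{for all }\lambda\ge1 .
\end{equation}
\end{Proposition}

\pf{Proof} Multiplication by a cutoff function would not preserve (\ref{super}), so we cut $u$ at two good points instead. Choose $x_-\in(-2,-1)$ and $x_+\in(1,2)$ with $u(x_\pm)\in\N$ and $D_2u(x_\pm)\le\eps^2$. Then $|u(x_+)-u(x_-)|\le C\eps$. Put $J=(x_-,x_+)$ and $d(x)=\min|x-x_\pm|$. Let $\ell$ be the continuous function which equals $u$ at $x_\pm$, is affine on $J$, and is constant on each side of $J$. Write
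$$u=v+\ell+w,\qquad v=(u-\ell)\mathbf 1_J,\qquad w=(u-\ell)\mathbf 1_{\R\setminus J}.$$
By the choice of $x_\pm$ we have $\int|u-\ell|^2d^{-2}\le C\eps^2$. Hence $L(v)\le C\eps^2$ and $\|v\|_{BMO}\le C\eps$. With $k_0=\eps\min(d^{-1/2},d^{-2})$, the Cauchy--Schwarz inequality also gives
$$\int\frac{|w(t)|}{|x-t|^2}dt\le Ck_0(x)\quad(x\in J),\qquad\int\frac{|v(t)|}{|x-t|^2}dt\le Ck_0(x)\quad(x\notin\bar J).$$
For $x\in J$ we have $|F_\ell(x+iy)|\le C\eps(1+|\log d(x)|)$ and $D_q\ell(x)\le C\eps$. Also $|w|\le2A$. Therefore
\begin{equation}\label{cut}
\sup_y|F_{\ell+w}(x+iy)|+D_q(\ell+w)(x)\le Ck_0(x)\ \mbox{ on }J,\qquad|F_v|\le Ck_0\ \mbox{ on }\R\setminus\bar J .
\end{equation}
It follows that $\Lambda v$ is a finite measure on $\R\setminus\{x_\pm\}$. It carries nothing at $x_\pm$, because $v\in H^{1/2}$ and points have zero $H^{1/2}$-capacity. So $v$ is admissible, and $\|\sigma^s\|\le\|\tau\|$.

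Write $F_v=F=v'+if$, and let $\tau'$ be the density of $\tau$. By Lemma \ref{struct} and (\ref{cut}), a.e. in $J$,
$$|f-n_u|\le|\tau'|+Ck_0,\qquad|Q(u)v'|\le Ck_0,\qquad|n_u|\le CD_qv+Ck_0 .$$
Since $n_u$ is normal, $|v'\cdot f|\le|Q(u)v'||f|+|v'||f-n_u|$. Thus (\ref{hyp}) holds on $J$, with $A$ replaced by a constant $C(m,\alpha,A)$ and with $k=Ck_0+|\tau'|\mathbf 1_J$. Outside $J$ it holds because $|F|\le k$.

For $\eps$ small, Theorem \ref{kolm} applies. Letting $\lambda\to0$ in (\ref{kolmest}) gives $\|F\|_{L^{1,\infty}}\le C$, and so $\|\min(1,|F|/\lambda)\|_{L^3}\le C\lambda^{-1/3}$. As $k_0\in L^{3/2}$, a second use of (\ref{kolmest}) gives
$$\|F_1\|_{L^{1,\infty}}\le C\big(\lambda^{-1/3}+\|\tau\|\big),\qquad F_1=(|F|-4\lambda)_+ .$$
On $(-\frac12,\frac12)$ we have $U^*\le C+C\mathcal MF\le C\lambda+C\mathcal MF_1$, and (\ref{level}) follows.\fin

\pf{Proof of Theorem \ref{main}} Since $D_2u\in L^1(\R)$, the hypothesis of (\ref{epsreg}) holds around any point of $I$ after a translation and a dilation. So we assume it. The constants in our estimates of $u$ depend only on $m,\alpha,A$.

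\st{Higher integrability} If $\eps_0$ is small, Proposition \ref{apriori} applies, for large $j$, to the maps $u_j$ of Lemma \ref{approx}. We have $\nabla U_j\to\nabla U$ pointwise in $\HH$, hence $U^*\le\liminf U_j^*$. Therefore
$$|\{x\in(-\tfrac12,\tfrac12):U^*(x)>C\lambda\}|\le C\lambda^{-4/3}\qquad(\lambda\ge1).$$
Thus $u'$ and $\Lambda u$ are bounded in $L^{5/4}(-\frac12,\frac12)$, and $u$ is bounded in $C^{0,1/5}$ there.

\st{The equation} Near a given point of $(-\frac12,\frac12)$, the map $u$ takes values in one graph chart, say $u=(u_1,g(u_1))$. For a test function $\varphi$ supported near that point, let
$$\psi_s=\big(s\varphi,\ g(u_1+s\varphi)-g(u_1)\big).$$
Then $u+\psi_s$ takes values in $\N$, $\|\psi_s\|_\infty=O(s)$ and $\|\psi_s'\|_{L^{5/4}}=o(1)$. Hence $L(\psi_s)\le C\|\psi_s\|_{L^5}\|\psi_s'\|_{L^{5/4}}=o(s)$, and
$$L(u+\psi_s)-L(u)=2s\int\Lambda u\cdot(\varphi,Dg(u_1)\varphi)\,dx+o(s).$$
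By Definition \ref{def} the integral vanishes. So (\ref{EL}) holds a.e. in $(-\frac12,\frac12)$, and Lemma \ref{struct} gives $|\Lambda u|\le AD_qu$ a.e. there.

\st{H\"older continuity with every exponent} We use the following standard fact. If $u$ is bounded and $\Lambda u\in L^r(J)$, $1<r<\infty$, then $F_u$ differs from the Cauchy transform of $\mathbf 1_J\Lambda u$ by a function which is holomorphic across $J$, with local bounds. In particular $u'\in L^r_{loc}(J)$.

Let $J\subseteq(-\frac12,\frac12)$ be an open interval. For $x,t\in J$,
$$|u(x)-u(t)|\le C\min\big(|x-t|\,M(\mathbf 1_Ju')(x),\ |x-t|^{1/5}\big).$$
The number $\kappa=1-\alpha/5$ satisfies $\kappa+(q-\kappa)/5>1$. Hence $D_qu\le C+C\,M(\mathbf 1_Ju')^\kappa$ locally in $J$. It follows that $u'\in L^r(J)$ implies $u'\in L^{r/\kappa}_{loc}(J)$. After finitely many steps, $u$ is locally in $C^{0,\gamma}$ for some $\gamma>1/q$. Then $D_qu$ and $\Lambda u$ are locally bounded.

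\st{The $C^{1,\alpha}$ estimate} Suppose that $u\in C^{0,\gamma}(J)$ with $1/q<\gamma\le1$, and that $\Lambda u\in L^\infty(J)$. Let $x$ range in a compact subinterval of $J$ and put $Q_0=Q(u(x))$. By (\ref{class}) and (\ref{EL}),
$$|Q_0(u(t)-u(x))|\le C|t-x|^{\gamma q}\quad(t\in\R),\qquad|(\mathrm{Id}-Q_0)\Lambda u(t)|\le C|t-x|^{\gamma\alpha}\quad(t\in J).$$
Insert the first bound in (\ref{Fv}) and the second in the Cauchy transform of $\mathbf 1_J\Lambda u$. For $y\le1$ we get
$$|Q_0F_u'(x+iy)|\le Cy^{\gamma q-2},\qquad|(\mathrm{Id}-Q_0)F_u'(x+iy)|\le Cy^{\gamma\alpha-1}\le Cy^{\gamma q-2}.$$
So $F_u$ is locally of class $C^{0,\gamma q-1}$ up to $J$. In particular $u$ is locally Lipschitz. Repeating the argument with $\gamma=1$ proves (\ref{epsreg}). Since $\Lambda u$ is continuous, (\ref{EL}) holds everywhere.\fin

\pf{Proof of Corollary \ref{cor}} If $2\pi L(u)\le\eps_0$, apply (\ref{epsreg}) to $u(R\,\cdot)$ and let $R\to\infty$ to get $u'=0$. The conformality now follows as for smooth targets \cite{MS,DP}. The function $F_u\cdot F_u$ is holomorphic and integrable on $\HH$, continuous up to $\R$, and real on $\R$ by (\ref{EL}). It extends by reflection to an integrable entire function, so it vanishes.\fin

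\section{Discontinuous $\mathbf{1/2}$-Harmonic Maps into a $C^1$ Curve}\label{s6}

The target will contain a graph $\gamma(s)=(s,G(s))$ with $|G'|\le1/2$. For $u=\gamma(V)$, equation (\ref{EL}) reads $\Lambda V+G'(V)\Lambda G(V)=0$. We build subsolutions of this equation which have small energy and an interior maximum, and we then use them as obstacles.

We will use the following consequence of the integral formula for $\Lambda$. Let $W$ be smooth near $x$. Let $k$ be Lipschitz, smooth near $W(x)$, and above its tangent line at $W(x)$. Then
\begin{equation}\label{cc}
\Lambda(k\circ W)(x)\le k'(W(x))\,\Lambda W(x).
\end{equation}

The first lemma describes a tentacle of strength $1$ which splits into two tentacles of strength $\kappa<1/2$.

\begin{Lemma}\label{junction}
There is $g\in C_c^\infty(\R)$ such that for every small $\omega>0$ there are $\kappa\in(\frac14,\frac12)$, $K\ge0$ and $h\in C^\infty(\R\setminus\{\pm1\})$ with
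\begin{gather}
h=-\kappa\log|x\mp1|-K\ \mbox{ near }\pm1,\qquad h=-\log|x|-K\ \mbox{ near }\infty,\label{ends}\\
\Lambda h+\omega^2g'(h)\,\Lambda g(h)\le0\quad\mbox{on }\R\setminus\{\pm1\}.\label{jun}
\end{gather}
The inequality is strict on the compact set $Z=h^{-1}(\operatorname{supp}g)$.
\end{Lemma}

\pf{Proof} The function $h_0=-\frac12\log|x^2-1|$ takes the value $1$ at four points and the value $-1$ at two points, always with nonzero derivative. Fix a nonzero $g_1\in C_c^\infty(\R)$ and let $l(c)=L(g_1((h_0+c)/\rho))$. By the scale invariance of $L$, as $\rho\to0$ we have $l(-1)\to4L(g_1)$ and $l(1)\to2L(g_1)$. So $l'(c)<0$ for some $\rho$ and $c$. The function $g=g_1((\cdot+c)/\rho)$ then satisfies
$$\int g'(h_0)\,\Lambda g(h_0)\,dx<0 .$$
Let $\operatorname{supp}g\subset(-R,R)$ and $Z_0=\{|h_0|\le R+1\}$. Take $\zeta\in C_c^\infty(\R\setminus\{\pm1\})$, nonnegative, positive on $Z_0$, and so small that
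$$\varphi=-\tfrac1\pi\big(g'(h_0)\Lambda g(h_0)+\zeta\big)$$
has positive integral. Multiplying $g$ and $\zeta$ by constants, we arrange that $\int\varphi=1$. Put $\eta=\omega^2$ and
$$h_1=(1-\eta/2)\,h_0-\eta\,\varphi*\log|\cdot| .$$
Then $\Lambda h_1=\pi\eta\varphi$ away from $\pm1$, and $|h_1-h_0|\le C\eta(1+|h_0|)$. For small $\eta$ we have $|h_1|>R$ outside $Z_0$, and $g(h_1)\to g(h_0)$ in $C_c^\infty$ as $\eta\to0$. The left-hand side of (\ref{jun}) for $h_1$ therefore equals $-\eta\zeta$ outside $Z_0$ and $-\eta(\zeta+o(1))$ on $Z_0$. So $h_1$ satisfies (\ref{jun}), strictly on $Z_0$.

It remains to adjust the ends. Let $\kappa=\frac12(1-\eta/4)$. Let $h_2\in C^\infty(\R\setminus\{\pm1\})$ equal $-\kappa\log|x\mp1|$ near $\pm1$ and $-\log|x|$ near $\infty$. After adding to $h_2$ a large positive bump supported near $0$, we have $\Lambda h_2<0$ in punctured neighborhoods of $\pm1$ and $\infty$. The logarithmic coefficients of $h_1$ are $\frac12(1-\eta/2)<\kappa$ at $\pm1$ and $1+\eta/2>1$ at $\infty$. Hence $h_2-h_1\to+\infty$ at these three points. Let $\Xi$ be smooth and convex, with $\Xi(s)=s_+$ for $|s|\ge1$, and set
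$$h=h_1+\Xi(h_2-K-h_1).$$
Then (\ref{ends}) holds. For $K$ large, $h=h_1$ outside small neighborhoods of the three points, and in these neighborhoods $\varphi=0$, $\Lambda h_2<0$ and $|h|,|h_1|>R$. Thus $g(h)=g(h_1)$, $g'(h)=g'(h_1)$ and $Z\subset Z_0$. By (\ref{cc}), $\Lambda h\le\Lambda h_1$ away from $\pm1$.\fin

\medskip
We now define the curve. Choose $\omega_j\in(0,1]$, $j\ge j_0$, with $\omega_j\|g'\|_\infty\le1/2$ and $\omega_j\to0$. Let $h_j,\kappa_j,K_j,Z_j$ be given by Lemma \ref{junction}, and let $f_j$ be the restriction of $\Lambda h_j$ to $\R\setminus\{\pm1\}$. We require the following.
\begin{itemize}
\item[(a)] The formulas (\ref{ends}) hold for $|x\mp1|\le1/j$ and for $|x|\ge j/2$, and these regions do not meet $Z_j$. Moreover $|h_j|\le j$ on $\{|x|\le j,\ |x-1|\ge1/j,\ |x+1|\ge1/j\}$.
\item[(b)] $K_j\le j$, $\|f_j\|_{L^1}\le j$, $|\Lambda g(h_j)|\le j/(1+x^2)$ and $2\kappa_j\le1-j^{-1/2}$.
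\item[(c)] The left-hand side of (\ref{jun}) is at most $-1/j$ on $Z_j$.
\end{itemize}
For a fixed $\omega$ these conditions hold for all large $j$. So they can be met by taking $j_0$ large and letting $\omega_j$ be piecewise constant and decrease slowly enough. Set
$$c_j=-1/j,\qquad\delta_{j_0}=2^{-j_0},\qquad\delta_{j+1}=\kappa_j\delta_j .$$
Then $4^{-j}\le\delta_j\le2^{-j}$ and, by (b),
\begin{equation}\label{decay}
2^j\delta_j\le Ce^{-\sqrt j}.
\end{equation}
This expresses the exhaustion of the flux. Define
$$G_n(s)=\sum_{j\ge n}\omega_j\delta_j\,g\Big(\frac{s-c_j}{\delta_j}\Big),\qquad G=G_{j_0}.$$
For $j_0$ large the terms have disjoint supports in $[-\frac12,0)$. Thus $G$ is of class $C^1$, smooth except at $0$, and $|G'|\le1/2$.

\begin{Proposition}\label{barrier}
For every large $n$ there is a locally bounded function $V_n$, tending to $-\infty$ at infinity at most logarithmically, such that $\operatorname{ess\,sup}V_n=0$ and
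$$\|\Lambda V_n\|_{L^1}+\|\Lambda G(V_n)\|_{L^1}\le C2^{-n},\qquad\Lambda V_n+G'(V_n)\,\Lambda G(V_n)\le0\ \mbox{ a.e.}$$
\end{Proposition}

\pf{Proof} We first construct a subsolution for $G_n$, and then modify it.

\st{The tree} Define radii by $r_n=1$ and
\begin{equation}\label{radii}
\delta_{j+1}\log(r_j/r_{j+1})=c_{j+1}-c_j+\delta_jK_j-\delta_{j+1}K_{j+1}.
\end{equation}
For $n$ large, $r_{j+1}\le e^{-j^2}r_j$ for all $j\ge n$. Let $X_n=\{0\}$, $X_{j+1}=X_j+\{\pm r_j\}$ and $D_j=\{x:\operatorname{dist}(x,X_j)\le jr_j\}$. The set $D_j$ consists of $2^{j-n}$ disjoint intervals, and the $D_j$ decrease to a compact null set. Define
$$W(x)=c_j+\delta_jh_j\Big(\frac{x-p}{r_j}\Big)\quad\mbox{for }x\in D_j\setminus D_{j+1},$$
where $p$ is the nearest point of $X_j$. Outside $D_n$ put $W=W_0:=c_n-\delta_nK_n-\delta_n\log|x|$. By (a) and (\ref{radii}), consecutive formulas agree near $\partial D_j$. So $W$ is smooth outside $\bigcap D_j$, and
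$$W=W_0+\sum_{j\ge n}\sum_{p\in X_j}\delta_j\Psi_j\Big(\frac{x-p}{r_j}\Big),\qquad\Psi_j=h_j+\log|x|+K_j .$$
The series converges in $L^1$. Apply $\Lambda$ to the partial sum up to generation $j$. The Dirac masses telescope, leaving only masses on $X_{j+1}$, of total size $\pi2^{j+1-n}\delta_{j+1}$. This tends to $0$ by (\ref{decay}). Hence
\begin{equation}\label{LW}
\Lambda W=\sum_{j\ge n}\sum_{p\in X_j}\frac{\delta_j}{r_j}\,f_j\Big(\frac{x-p}{r_j}\Big).
\end{equation}
By (a), for $n$ large we have $W\le c_n-R\delta_n$ outside $D_n$, and
$$c_{j-1}+R\delta_{j-1}<c_j-j\delta_j\le W\le c_{j+1}-R\delta_{j+1}\quad\mbox{on }D_j\setminus D_{j+1}.$$
So $\operatorname{ess\,sup}W=0$, and on $D_j\setminus D_{j+1}$ only the $j$-th term of $G_n$ is active. Therefore
\begin{equation}\label{GW}
G_n(W)=\sum_{j\ge n}\sum_{p\in X_j}\omega_j\delta_j\,(g\circ h_j)\Big(\frac{x-p}{r_j}\Big).
\end{equation}
From (b) and (\ref{decay}) we get $\|\Lambda W\|_{L^1}+\|\Lambda G_n(W)\|_{L^1}\le C2^{-n}$.

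\st{The inequality for $W$} We claim that
\begin{equation}\label{subW}
\Lambda W+G_n'(W)\,\Lambda G_n(W)\le0\quad\mbox{a.e.}
\end{equation}
The sets $p+r_jZ_j$ are pairwise disjoint, and $f_j\le0$ outside $Z_j$. If $x$ lies in none of these sets, then $G_n'(W(x))=0$ and all terms of (\ref{LW}) are nonpositive.

Let now $x\in p+r_jZ_j$. By (c), the terms of index $(j,p)$ in (\ref{LW}) and (\ref{GW}) contribute at most $-\delta_j/(jr_j)\le-4^{-j}/(jr_j)$ to (\ref{subW}). The other terms of (\ref{LW}) are nonpositive. By (b), the other terms of (\ref{GW}) contribute at most
$$\sum_{(i,p')\ne(j,p)}i\,\delta_i\,\frac{r_i}{r_i^2+|x-p'|^2}.$$
If $i<j$, the fraction is at most $1/r_{j-1}$. The same holds if $i=j$, since then $|x-p'|\ge r_{j-1}$. If $i>j$, then $|x-p'|\ge r_j/(2j)$ by (a), and the fraction is at most $4j^2r_{j+1}/r_j^2$. In all cases it is at most $e^{-j^2/2}/r_j$. By (\ref{decay}) the sum is at most $Ce^{-j^2/2}/r_j$, and (\ref{subW}) follows for $n$ large.

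\st{Crossing the lower bumps} Let $s_1=(c_{n-1}+c_n)/2$ and $s_2=c_n-2n\delta_n>s_1$. Then $G=G_n$ on $[s_1,\infty)$, $G_n=0$ on $(-\infty,s_2]$, and both $W$ and $W_0$ exceed $s_2$ on $D_n$. Let $A_n=\sup_{s\le s_1}|G''(s)|$. Take a smooth nondecreasing $\vartheta$ which equals $\frac14e^{2A_n(s-s_1)}$ for $s\le s_1$ and $1$ for $s\ge s_2$. Let $\Theta$ solve
$$\Theta'=\vartheta(\Theta),\qquad\Theta(s)=s\ \mbox{ for }s\ge s_2 .$$
It is a convex increasing bijection of $\R$ with $\Theta'\le1$. We set $V_n=\Theta(W)$.

For $|a|\le1$ let $k_a=\Theta+aG(\Theta)$. Where $\Theta\le s_1$, we have $\Theta''=2A_n\Theta'^2$, and therefore
$$k_a''=\Theta''\,(1+aG'(\Theta))+aG''(\Theta)\,\Theta'^2\ge0,\qquad0<k_a'\le3/8 .$$
Where $s_1\le\Theta\le s_2$, we have $k_a=\Theta$. So $k_a$ is convex on $(-\infty,s_2]$. On $[s_2,\infty)$ it equals $s+aG_n(s)$ and has slope at least $1/2$. It follows that
\begin{equation}\label{ka}
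V_n+aG(V_n)=k_a(W)=W+aG_n(W)+\beta_a(W_0),
\end{equation}
where $\beta_a\ge0$ is smooth and convex, vanishes on $[s_2,\infty)$, and has slope in $[-1,0]$. The function $\beta_a(W_0)$ is thus a superposition of the functions $\log_+(|x|/\rho)$, with a positive measure in $\rho$ of mass at most $\delta_n$. Since $\Lambda\log_+|x|\in L^1(\R)$, we get $\|\Lambda\beta_a(W_0)\|_{L^1}\le C\delta_n$. Taking $a=0$ and $a=1$ proves the $L^1$ bounds.

Finally fix $x$ and let $a=G'(V_n(x))$. We must show that $\Lambda(k_a\circ W)(x)\le0$. If $W(x)\ge s_2$, then $a=G_n'(W(x))$ and $\beta_a(W_0)$ attains its minimum at $x$. We conclude by (\ref{subW}) and (\ref{ka}). If $W(x)<s_2$, then $x\notin D_n$ and $\Lambda W(x)\le0$. In this case $k_a$ lies above its tangent line at $W(x)$. For $a=0$ this is the convexity of $\Theta$. For $a\ne0$ we have $V_n(x)\le s_1$, so the tangent has slope at most $3/8<1/2$. We conclude by (\ref{cc}).\fin

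\pf{Proof of Theorem \ref{counter}} Let $\N$ be a closed embedded curve, smooth except at $\gamma(0)$, which contains $\gamma([-2,2])$ and whose remaining part is at distance at least $1/2$ from $\gamma([-1,0])$. Put $\mathcal L(w)=L(\gamma\circ w)$, so that $L\le\mathcal L\le\frac54L$. The function $\mathcal K(s,s')=|\gamma(s)-\gamma(s')|^2$ satisfies
\begin{equation}\label{K}
\partial_s\partial_{s'}\mathcal K<0,\qquad\partial_s\mathcal K\ge\tfrac32(s-s')\quad\mbox{for }s>s' .
\end{equation}

Enumerate the subintervals of $(-1,1)$ with rational endpoints as $J_n$, $n\ge n_0$, with $n_0$ large. The conclusions of Proposition \ref{barrier} are invariant under translations and dilations, so we may assume that $V_n<-1$ outside $J_n$. For $l>0$ we have
\begin{equation}\label{en}
L((V_n+l)_+)\le l\,\|\Lambda V_n\|_{L^1}.
\end{equation}
Indeed, a mollification $\tilde V\le0$ of $V_n$ satisfies $L((\tilde V+l)_+)\le\int\Lambda\tilde V\,(\tilde V+l)_+$, and (\ref{en}) follows by Fatou's lemma. In particular $V_n\in H^{1/2}_{loc}$.

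\st{A comparison inequality} Let $\varpi$ be the modulus of continuity of $G'$. If $w$ is bounded, $\mathcal L(w)<\infty$ and $w\ge V_n-t$, we claim that
\begin{equation}\label{comp}
\mathcal L(\max(w,V_n))\le\mathcal L(w)+C2^{-n}\,t\,\varpi(t).
\end{equation}
The function $\psi=(V_n-w)_+$ has compact support, $0\le\psi\le t$, and $\min(w,V_n)=V_n-\psi$. Let $\Gamma=\gamma(V_n)-\gamma(V_n-\psi)$, and write $[f]=f(x)-f(x')$. The first property in (\ref{K}) gives, for all $x,x'$,
$$|[\gamma(\max(w,V_n))]|^2-|[\gamma(w)]|^2\le|[\gamma(V_n)]|^2-|[\gamma(V_n-\psi)]|^2\le2\,[\gamma(V_n)]\cdot[\Gamma].$$
Integrating and using (\ref{pair}), we find $\mathcal L(\max(w,V_n))-\mathcal L(w)\le2\int\Lambda\gamma(V_n)\cdot\Gamma$. Now $\Gamma=\psi\,\gamma'(V_n)+(0,e)$ with $|e|\le t\varpi(t)$. So (\ref{comp}) follows from Proposition \ref{barrier}.

\st{The critical point} Let $\mathcal A$ be the set of functions $w$ of finite energy with $w=-1$ outside $(-1,1)$ and $w\ge V_n$ for all $n\ge n_0$. By (\ref{en}), $\mathcal A$ contains $\sup_n\max(V_n,-1)$, whose energy is at most $C2^{-n_0}$. The direct method gives a minimizer $v$ of $\mathcal L$ in $\mathcal A$. By the second property in (\ref{K}), truncation does not increase the integrand of $\mathcal L$, so we may assume $-1\le v\le0$. We set $u=\gamma\circ v$. Then $L(u)\le C2^{-n_0}<\eps$ for $n_0$ large.

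Let $w$ have finite energy, with $w=-1$ outside $(-1,1)$ and $\|w-v\|_\infty\le t$. Apply (\ref{comp}) successively for $n=n_0,n_0+1,\dots$ and use Fatou's lemma. The limit function $\max(w,\sup_nV_n)$ belongs to $\mathcal A$, and therefore
\begin{equation}\label{crit}
\mathcal L(v)\le\mathcal L(w)+Ct\,\varpi(t).
\end{equation}
Every competitor in Definition \ref{def} at distance $t<1/2$ from $u$ has the form $\gamma\circ w$ with such a $w$. Since $\varpi(t)\to0$, the map $u$ is $1/2$-harmonic in $(-1,1)$.

\st{Discontinuity} Take $w=\min(v,-t)$ in (\ref{crit}), with $t<1/2$. This truncation does not increase the integrand of $\mathcal L$ at any pair $(x,x')$. By (\ref{K}), it decreases $\mathcal K$ by at least $3t/4$ when $v(x)=0$ and $|x'|>1$. Hence
$$c\,t\,|\{v=0\}|\le Ct\,\varpi(t),$$
and letting $t\to0$ we get $v<0$ a.e. On the other hand $v\ge V_n$ for all $n\ge n_0$, so the essential supremum of $v$ on every subinterval of $(-1,1)$ is $0$. Thus $v$, and with it $u$, has an essential discontinuity at every Lebesgue point in $(-1,1)$ where $v<0$.\fin

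\begin{thebibliography}{99}
\bibitem{DP} F. Da Lio, A. Pigati, {\em Free boundary minimal surfaces: a nonlocal approach}, arXiv:1712.04683.
\bibitem{DR1} F. Da Lio, T. Rivi\`ere, {\em Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190; arXiv:0901.2533.
\bibitem{DR2} F. Da Lio, T. Rivi\`ere, {\em Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps}, Adv. Math. 227 (2011), 1300--1348.
\bibitem{Dav} B. Davis, {\em On the weak type $(1,1)$ inequality for conjugate functions}, Proc. Amer. Math. Soc. 44 (1974), 307--311.
\bibitem{DMT} E. De Giorgi, A. Marino, M. Tosques, {\em Problemi di evoluzione in spazi metrici e curve di massima pendenza}, Atti Accad. Naz. Lincei Rend. 68 (1980), 180--187.
\bibitem{DHT} U. Dierkes, S. Hildebrandt, A. Tromba, {\em Regularity of Minimal Surfaces}, Springer, 2010.
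\bibitem{Dz} G. Dziuk, {\em \"Uber die Stetigkeit teilweise freier Minimalfl\"achen}, Manuscripta Math. 36 (1981), 241--251.
\bibitem{Ek} I. Ekeland, {\em On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem{FS} C. Fefferman, E. M. Stein, {\em Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.
\bibitem{Gai} F. Gaia, {\em The fractional Hopf differential and a weak formulation of stationarity for the half Dirichlet energy}, arXiv:2402.04956.
\bibitem{Gar} J. B. Garnett, {\em Bounded Analytic Functions}, Academic Press, 1981.
\bibitem{Gr} M. Gr\"uter, {\em Regularity at the free boundary of two-dimensional stationary harmonic maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 15 (1998), 151--167.
\bibitem{GHN} M. Gr\"uter, S. Hildebrandt, J. C. C. Nitsche, {\em On the boundary behavior of minimal surfaces with a free boundary which are not minima of the area}, Manuscripta Math. 35 (1981), 387--410.
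\bibitem{Hel} F. H\'elein, {\em Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge Univ. Press, 2002.
\bibitem{Jo} J. Jost, {\em On the regularity of minimal surfaces with free boundaries in Riemannian manifolds}, Manuscripta Math. 56 (1986), 279--291.
\bibitem{KNS} K. Kim, S. Nowak, Y. Sire, {\em Fine regularity of fractional harmonic maps and applications}, arXiv:2602.15715.
\bibitem{MzS} K. Mazowiecka, A. Schikorra, {\em Fractional div-curl quantities and applications to nonlocal geometric equations}, J. Funct. Anal. 275 (2018), 1--44.
\bibitem{MS} V. Millot, Y. Sire, {\em On a fractional Ginzburg--Landau equation and $1/2$-harmonic maps into spheres}, Arch. Ration. Mech. Anal. 215 (2015), 125--210.
\bibitem{NN} J. Neuwirth, D. J. Newman, {\em Positive $H^{1/2}$ functions are constants}, Proc. Amer. Math. Soc. 18 (1967), 958.
\bibitem{Pom} Ch. Pommerenke, {\em Boundary Behaviour of Conformal Maps}, Springer, 1992.
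\bibitem{Ri1} T. Rivi\`ere, {\em Everywhere discontinuous harmonic maps into spheres}, Acta Math. 175 (1995), 197--226.
\bibitem{Ri2} T. Rivi\`ere, {\em Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.
\bibitem{Sch} C. Scheven, {\em Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. 253 (2006), 135--157.
\end{thebibliography}

\end{document}
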